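\documentclass[12pt,twoside]{amsart}
\usepackage{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\title[Rational chain connectedness via vanishing]
{Rational chain connectedness via Kawamata--Viehweg vanishing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\DeclareMathOperator{\Nklt}{Nklt}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Exc}{Exc}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\ddiv}{div}
\newcommand{\McK}{M\textsuperscript{c}Kernan}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{setting}[thm]{Setting}
\newtheorem{rem}[thm]{Remark}
\newtheorem{step}{Step}

\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
We give a short proof of the Hacon--\McK\ theorem on rational chain
connectedness, in the complex analytic form due to Fujino. The proof needs
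no minimal model program, no extension theorem for pluricanonical forms,
and no weak positivity theorem. Its key estimate follows from the ascending
chain condition and one application of Kawamata--Viehweg vanishing.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{sec1}

In this paper, we give a simpler proof of the main theorem of
\cite{fujino}, which carries the rational chain connectedness theorem of
Hacon and \McK\ \cite{hm} over to complex analytic spaces. The proofs in
those two papers treat the components $F$ of a fiber one at a time, and they
meet the same difficulty. The divisors of positive discrepancy are
exceptional on the total space, but there is no evident contraction of their
restrictions to $F$. Hacon and \McK\ control these restrictions by their
extension theorem \cite[Corollary 3.17]{hm-b}. Fujino runs the minimal model
program of \cite{fujino-minimal}, which, as he points out, depends on
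extension theorems through the existence of flips. Both proofs also use an
inequality for the Kodaira dimension that comes from Campana's weak
positivity theorem \cite{campana}.

Our main observation is that this difficulty has an elementary solution
(Theorem \ref{upper}). The ascending chain condition and the vanishing
theorem produce a finite-dimensional space of rational functions on $F$
which contains $1$ and is stable under multiplication by the functions that
we need to control. These functions are therefore constant. We also derive
the required case of the inequality for the Kodaira dimension directly from
vanishing (Theorem \ref{lower}). Apart from foundational material, such as
resolution of singularities, we use only Kawamata--Viehweg vanishing and the
standard facts on maximal rationally connected fibrations recalled in
Theorem \ref{mrc}. The earlier proofs need all of these as well.

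The full statement, \cite[Theorem 5.1]{fujino}, is proved in Theorem
\ref{main}. It implies the following result.

\begin{thm}[{\cite[Theorem 1.2]{hm}, \cite[Theorem 1.1]{fujino}}]\label{thm1.1}
Let $f\colon X\to S$ be a projective morphism from a normal complex variety
to a complex analytic space, and let $\Delta\geq 0$ be an
$\mathbb R$-divisor on $X$ with $K_X+\Delta$ $\mathbb R$-Cartier. Suppose
that $-K_X$ is $f$-big and that $-(K_X+\Delta)$ is $f$-semiample, or merely
$f$-nef. Then, for every bimeromorphic morphism $g\colon Y\to X$, each
connected component of a fiber of $f\circ g$ is rationally chain connected
modulo $g^{-1}\Nklt(X,\Delta)$.
\end{thm}

\begin{cor}[{see \cite[Corollary 1.5]{hm}, \cite[Corollary 1.2]{fujino}}]\label{cor1.2}
If $(X,\Delta)$ is a complex analytic kawamata log terminal pair, then every
bimeromorphic morphism $Y\to X$ has rationally chain connected fibers.
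\end{cor}

For further consequences of Theorem \ref{thm1.1}, see
\cite[Section 1]{fujino}.

\begin{rem}[Sources of the ideas]\label{credit}
The framework of Sections \ref{sec4} and \ref{sec5} is that of \cite{hm}:
one orders the components of a fiber by log canonical thresholds and tests
each of them on its maximal rationally connected fibration. See also
\cite{zhang} for log Fano varieties. Theorem \ref{upper} plays the role of
\cite[Theorem 5.1 (4)]{hm}, and our contribution is its proof. The first
step of that proof is an instance of Shokurov's saturation of mobile
divisors (see \cite{shokurov} and \cite{corti}). The second step is modeled
on Siu's induction \cite{siu}, which here reduces to a finite chain of
inclusions of vector spaces. Theorem \ref{lower} is a known consequence of
\cite[Corollary 2.11]{hm-b}. We prove it by Viehweg's fiber product trick
\cite{viehweg}, using near the diagonal the graph of a foliation, as in
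\cite{bogomolov-mcquillan}. Proposition \ref{criterion} (ii) is the
Koll\'ar--Shokurov connectedness argument \cite[Theorem 17.4]{flips}.
\end{rem}

Our terminology for pairs on complex analytic spaces is that of
\cite{fujino}. Varieties are reduced and irreducible, and bimeromorphic
morphisms are proper. Once a point $s\in S$ has been fixed, we replace $S$ by
smaller Stein neighborhoods of $s$ whenever necessary.

\section{Preliminaries}\label{sec2}

We fix some notation and state the results that we quote.

\begin{defn}
For an $\mathbb R$-divisor $D$, we write $D=D^+-D^-$, where $D^+$ and $D^-$
are effective without common components, and we put
$\{D\}:=D-\lfloor D\rfloor$. We denote by $N(D)$ the union of the components
of $D$ with coefficient at least one. Thus $N(D)$ is the support of the
negative part of $-\lfloor D\rfloor$. If $D$ is an effective divisor with
simple normal crossing support on a manifold $Y$, then $\Nklt(Y,D)=N(D)$.
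\end{defn}

\begin{defn}[Bigness]
Let $f\colon X\to S$ be a projective morphism from a normal variety. A
divisor on $X$ is \emph{$f$-big} if, locally over $S$, it is
$\mathbb Q$-linearly equivalent to the sum of an $f$-ample
$\mathbb Q$-divisor and an effective $\mathbb R$-divisor. Every divisor that
is $f$-big in the sense of \cite[Definition 2.6]{fujino} has this property.
\end{defn}

\begin{defn}[Rational chain connectedness]
Let $F$ be a compact analytic subset of a complex space $Y$. Two points are
\emph{joined} in $F$ if they are equal or lie on a connected union of
finitely many rational curves in $F$. We call $F$ \emph{rationally chain
connected} if any two of its points are joined in $F$. Given a closed
analytic subset $V\subset Y$, we call $F$ \emph{rationally chain connected
modulo $V$} if either $F\cap V=\emptyset$ and $F$ is rationally chain
connected, or every point of $F$ is joined in $F$ to a point of $F\cap V$.
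This property is preserved when $V$ is enlarged.
\end{defn}

\begin{thm}[{Kawamata--Viehweg vanishing, see \cite[Theorem 3.7]{nakayama}}]\label{kv}
Let $\pi\colon Y\to S$ be a projective surjective morphism of complex
varieties with $Y$ smooth. Let $D$ be a $\pi$-nef and $\pi$-big
$\mathbb Q$-divisor such that $\{D\}$ has simple normal crossing support.
Then $R^i\pi_*\mathcal O_Y(K_Y+\lceil D\rceil)=0$ for all $i>0$.
\end{thm}

We also use its standard reformulation in terms of multiplier ideals.

\begin{thm}[{Nadel vanishing, see \cite[Theorem 9.4.8]{lazarsfeld}}]\label{nadel}
Let $M$ be a Cartier divisor and $D$ an effective $\mathbb Q$-divisor on a
smooth projective variety $W$. If $M-D$ is nef and big, then
$H^i(W,\mathcal O_W(K_W+M)\otimes\mathcal J(D))=0$ for all $i>0$.
\end{thm}

The next statement combines the existence of the maximal rationally
connected fibration \cite[Sections IV.3 and IV.5]{kollar}, the fact that its
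base is not uniruled \cite[Corollary 1.4]{ghs}, and
\cite[Corollary 0.3]{bdpp}.

\begin{thm}\label{mrc}
Every smooth projective variety $F$ has a dominant rational map
$\psi\colon F\dashrightarrow Z$ to a smooth projective variety with the
following properties.
\begin{itemize}
\item[(i)] The map $\psi$ restricts to a smooth proper morphism
$F^\circ\to Z^\circ$ of dense Zariski open subsets, whose fibers are
rationally connected, and in particular rationally chain connected.
\item[(ii)] Either $Z$ is a point or $K_Z$ is pseudo-effective.
\end{itemize}
\end{thm}

\section{Two Inequalities for the Kodaira Dimension}\label{sec3}

In this section, we bound the Kodaira dimension of one divisor from above
and from below. The upper bound holds in the following situation.

\begin{setting}\label{setting}
Let $f\colon X\to S$ be a projective morphism of normal complex varieties
with $f_*\mathcal O_X\simeq\mathcal O_S$, and let $g\colon Y\to X$ be a
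resolution such that $\pi:=f\circ g$ is projective. Let $F$ be a prime
divisor on $Y$ contained in a fiber $\pi^{-1}(s)$. Let $B$ be a
$\mathbb Q$-divisor on $Y$, not necessarily effective, such that
\begin{itemize}
\item[(a)] $F\not\subset\Supp B$, and $F\cup\Supp B$ is a simple normal
crossing divisor,
\item[(b)] $g_*B\geq0$, and
\item[(c)] $-(K_Y+F+B)$ is $\pi$-ample.
\end{itemize}
We put $L:=-\lfloor B\rfloor$. Note that $F$ is a smooth projective variety
and that $L^+$ is $g$-exceptional by (b).
\end{setting}

\begin{thm}\label{upper}
In Setting \ref{setting}, let $m$ be a positive integer. Then every rational
function $\varphi\in H^0(F,mL|_F)$ is constant. In particular,
$\kappa(F,L|_F)\leq0$.
\end{thm}

\begin{proof}[Proof of Theorem \ref{upper}]
We view sections of divisors as meromorphic functions. Choose a
$\pi$-generated Cartier divisor $H$ on $Y$ with $F\not\subset\Supp H$ such
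that $(H+jL)|_F$ is basepoint-free for $1\leq j\leq m$.

\setcounter{step}{0}
\begin{step}
In this step, we construct a divisor $M$ on a higher model of $Y$ such that
adding $L$ to $M$ creates no new sections on $F$.

Since $X$ is normal and $L^+$ is $g$-exceptional, the sheaves
$\pi_*\mathcal O_Y(H+kL^+)$, $k\geq0$, form an ascending chain of coherent
subsheaves of the coherent sheaf
$f_*\bigl((g_*\mathcal O_Y(H))^{**}\bigr)$. As $\mathcal O_{S,s}$ is
noetherian, we can fix $k$ such that, after shrinking $S$,
\begin{equation}\label{acc}
\pi_*\mathcal O_Y(H+(k+1)L^+)=\pi_*\mathcal O_Y(H+kL^+).
\end{equation}
Let $\mu\colon Y'\to Y$ be a log resolution of $F\cup\Supp B$ and of the
relative base ideal of $H+kL^+$, with $\pi':=\pi\circ\mu$ projective. Let
$F'$ be the strict transform of $F$, and let $M$ be the mobile part of
$\mu^*(H+kL^+)$ over $S$. Then $M$ is $\pi'$-generated and
$\pi'_*\mathcal O_{Y'}(M)=\pi_*\mathcal O_Y(H+kL^+)$. Since $H$ is
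$\pi$-generated, we have
\[
M=\mu^*H+P\qquad\text{with}\qquad 0\leq P\leq k\mu^*L^+.
\]
The pair $(Y,F+\{B\})$ is purely log terminal by (a). Hence
\[
R:=\lceil K_{Y'}+F'-\mu^*(K_Y+F+\{B\})\rceil
\]
is effective and $\mu$-exceptional. None of $M$, $P$, $R$, and $\mu^*L$ has
$F'$ as a component. We have
\[
M+\mu^*L+R-F'=K_{Y'}+\lceil M-\mu^*(K_Y+F+B)\rceil,
\]
and $M-\mu^*(K_Y+F+B)$ is $\pi'$-nef and $\pi'$-big by (c). By Theorem
\ref{kv}, the restriction map
\[
\bigl(\pi'_*\mathcal O_{Y'}(M+\mu^*L+R)\bigr)_s\longrightarrow
H^0\bigl(F',(M+\mu^*L+R)|_{F'}\bigr)
\]
is surjective. On the other hand, $M+\mu^*L\leq\mu^*(H+(k+1)L^+)$ and $R$ is
$\mu$-exceptional, so \eqref{acc} gives
\[
\pi'_*\mathcal O_{Y'}(M+\mu^*L+R)\subset
\pi_*\mathcal O_Y(H+(k+1)L^+)=\pi'_*\mathcal O_{Y'}(M).
\]
Since $R\geq0$, we conclude that
\begin{equation}\label{saturation}
H^0\bigl(F',(M+\mu^*L)|_{F'}\bigr)\subset H^0(F',M|_{F'}).
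\end{equation}
\end{step}

\begin{step}
In this step, we show that $\varphi$ is constant.

For $0\leq j\leq m$, consider the finite-dimensional vector space
\[
U_j:=H^0\bigl(F',(P-j\mu^*L)|_{F'}\bigr)\subset\mathbb C(F).
\]
Let $1\leq j\leq m$, and take nonzero elements $u\in U_{j-1}$ and
$h\in H^0(F',\mu^*(H+jL)|_{F'})$. The product $uh$ is a section of
$(M+\mu^*L)|_{F'}$, hence of $M|_{F'}$ by \eqref{saturation}. This means that
\[
\bigl(\ddiv u+(P-j\mu^*L)|_{F'}\bigr)+
\bigl(\ddiv h+\mu^*(H+jL)|_{F'}\bigr)\geq0.
\]
As $h$ varies, the second summand runs through a basepoint-free linear
system. So the first summand is effective, that is, $u\in U_j$. Therefore
\[
1\in U_0\subset U_1\subset\cdots\subset U_m.
\]
By definition, $\varphi U_m\subset U_0$. Hence $\varphi U_0\subset U_0$, and
$U_0$ contains all powers of $\varphi$. Since $U_0$ is finite-dimensional,
$\varphi$ is algebraic over $\mathbb C$, and so it is constant.\qedhere
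\end{step}
\end{proof}

We turn to the lower bound. It is known to experts, and we prove it here in
order to dispense with weak positivity.

\begin{thm}[{see \cite[Corollary 2.11]{hm-b}}]\label{lower}
Let $\psi\colon F\dashrightarrow Z$ be a rational map of smooth projective
varieties that restricts to a smooth proper morphism $F^\circ\to Z^\circ$
with connected fibers between dense Zariski open subsets. Let $B_F$ be a
$\mathbb Q$-divisor on $F$ with simple normal crossing support such that
$A:=-(K_F+B_F)$ is ample and $N(B_F)\cap F^\circ=\emptyset$. If
$n:=\dim Z>0$ and $K_Z$ is pseudo-effective, then
$L_F:=-\lfloor B_F\rfloor$ satisfies $\kappa(F,L_F)\geq n$.
\end{thm}

\begin{proof}[Proof of Theorem \ref{lower}]
Since $\psi$ is defined outside a subset of codimension at least two, line
bundles on $Z$ and their sections can be pulled back to $F$. Fix a very
ample divisor $H$ on $Z$ and a positive integer $r$ such that
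$A':=A-\frac{n+1}{r}\psi^*H$ is ample. As $(r-1)K_Z+H$ is big, it is enough
to find a nonzero section of
\begin{equation}\label{goal}
rL_F-\psi^*\bigl((r-1)K_Z+H\bigr).
\end{equation}

\setcounter{step}{0}
\begin{step}
In this step, we construct such a section on $F^\circ$.

Shrinking $Z^\circ$, we may assume that all strata of $F^\circ\cap\Supp B_F$
are smooth over $Z^\circ$. Let $W^\circ$ be the $r$-fold fiber product of
$F^\circ$ over $Z^\circ$. Let $W$ be a projective resolution of the closure
of $W^\circ$ in $F^r\times Z$ that is an isomorphism over $W^\circ$, with
projections $p_i\colon W\to F$ and $q\colon W\to Z$. By properness,
$q^{-1}(Z^\circ)=W^\circ$. The linear system $p_i^*(\psi^*|H|)$ has mobile
part $q^*|H|$, so
\[
p_i^*\psi^*H\sim q^*H+E_i,
\]
where $E_i$ is effective and disjoint from $W^\circ$.

Fix $z\in Z^\circ$, and let $H_0,\dots,H_n$ be general members of $|H|$
through $z$. Put
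\[
\begin{split}
M&:=\sum_{i=1}^r p_i^*(L_F-K_F)-q^*H,\\
D&:=\sum_{i=1}^r\Bigl(p_i^*\{B_F\}+\frac{n+1}{r}E_i\Bigr)
+\frac{n}{n+1}\sum_{j=0}^n q^*H_j.
\end{split}
\]
Since $L_F-K_F=\{B_F\}+A$, we get $M-D\sim_{\mathbb Q}\sum_i p_i^*A'$. This
divisor is nef and big, because $W\to F^r$ is birational onto its image.

Near the fiber $W_z=(F_z)^r$, the blow-up of $W_z$ is a log resolution of
$D$. Its exceptional divisor (which is $W_z$ itself if $n=1$) has coefficient
$n$ in the pull-back of $D$ and coefficient $n-1$ in the relative canonical
divisor. All other coefficients of the pull-back of $D$ are less than one.
Thus $\mathcal J(D)$ is the ideal sheaf of $W_z$ in a neighborhood of $W_z$.
By Theorem \ref{nadel}, every section of $(K_W+M)|_{W_z}$ lifts to $W$.

The formula $K_{W^\circ/Z^\circ}=\sum_i p_i^*K_{F^\circ/Z^\circ}$ gives a
natural identification
\begin{equation}\label{identification}
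K_W+M=\sum_{i=1}^r p_i^*L_F-q^*\bigl((r-1)K_Z+H\bigr)
\qquad\text{on }W^\circ.
\end{equation}
The divisor $L_F$ is effective on $F^\circ$, so $L_F|_{F_z}$ has a nonzero
section $e$. Lift $e^{\boxtimes r}$ to $\sigma\in H^0(W,K_W+M)$, and let
$\tau$ be the restriction of $\sigma$ to the diagonal
$F^\circ\subset W^\circ$. By \eqref{identification}, $\tau$ is a section of
\eqref{goal} on $F^\circ$. It is nonzero since $\tau|_{F_z}=e^r$.
\end{step}

\begin{step}
In this step, we check that $\tau$ extends to $F$.

Outside a subset of codimension at least two, $\psi$ is a morphism and the
saturated involutive subsheaf $\ker d\psi\subset T_F$ is a subbundle. It
suffices to extend $\tau$ near a point outside that subset. By the Frobenius
theorem, such a point has a neighborhood $T\times T'$, where $T$ and $T'$ are
polydiscs and $\dim T=n$, on which $\psi(t,y)=\rho(t)$ for a holomorphic map
$\rho\colon T\to Z$. Put $\Lambda:=T\times(T')^r$ and consider
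\[
\Lambda\longrightarrow F^r\times Z,\qquad
(t,y_1,\dots,y_r)\longmapsto\bigl((t,y_1),\dots,(t,y_r),\rho(t)\bigr).
\]
Outside a proper analytic subset, this is a local isomorphism to $W^\circ$.
It therefore lifts to a meromorphic map $\Lambda\dashrightarrow W$, which is
holomorphic outside a subset of codimension at least two. Now $\sigma$ is a
form of top degree with values in $M$, and $M$ is pulled back from
$F^r\times Z$. By Hartogs' theorem, $\sigma$ pulls back to a holomorphic
section of $K_\Lambda+M$ on all of $\Lambda$.

Shrinking the polydiscs, we trivialize $L_F$ on $T\times T'$ and $H$ near
$\rho(T)$, and we take a generator $\omega$ of $K_Z$ near $\rho(T)$. Write
$\rho^*\omega=J\,dt$, where $dt=dt_1\wedge\dots\wedge dt_n$ and $J$ is
holomorphic. Under \eqref{identification}, we have
$\sigma=a\,\omega^{1-r}$ for a function $a$. Under the same identification
for the fiber product $\Lambda\to T$, the pull-back of $\sigma$ is
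$aJ^{1-r}(dt)^{1-r}$. Hence $aJ^{1-r}$ is holomorphic on $\Lambda$, and so is
$a$. The restriction of $a$ to the diagonal $y_1=\dots=y_r$ gives the
required extension of $\tau$.\qedhere
\end{step}
\end{proof}

\section{A Criterion for Rational Chain Connectedness}\label{sec4}

In this section, we compare the two inequalities of Section \ref{sec3}.

\begin{prop}\label{criterion}
In Setting \ref{setting}, the following hold.
\begin{itemize}
\item[(i)] $F$ is rationally chain connected modulo $N(B)$. If
$F\cap N(B)=\emptyset$, then $F$ is rationally connected.
\item[(ii)] If $F\cap N(B)=\emptyset$, then
$\pi^{-1}(s)\cap N(B)=\emptyset$.
\end{itemize}
\end{prop}

\begin{proof}[Proof of Proposition \ref{criterion}]
We first prove (i). The divisor $B_F:=B|_F$ has simple normal crossing
support, and $-(K_F+B_F)$ is ample by adjunction. By (a), we have
$-\lfloor B_F\rfloor=L|_F$ and $N(B_F)=F\cap N(B)$. Take
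$\psi\colon F\dashrightarrow Z$ as in Theorem \ref{mrc}. After shrinking
$Z^\circ$, the set $N(B_F)\cap F^\circ$ is empty or maps onto $Z^\circ$.

Suppose that it is empty. If $\dim Z>0$, then Theorems \ref{upper} and
\ref{lower} give
\[
0\geq\kappa(F,L|_F)\geq\dim Z>0,
\]
which is absurd. So $Z$ is a point, $F=F^\circ$ is rationally connected, and
$N(B_F)=\emptyset$.

Suppose that it maps onto $Z^\circ$. Then each point of $F^\circ$ is joined
to $N(B_F)$ within its fiber. Fix a polarization of $F$. For each $d$, the
points joined to $N(B_F)$ by rational curves of total degree at most $d$ form
a closed set, since connected unions of rational curves of bounded degree
specialize to such unions (see \cite[Section II.2]{kollar}). These countably
many closed sets cover $F^\circ$, so one of them is $F$. This proves (i).

For (ii), note that $L-F=K_Y+\lceil-(K_Y+F+B)\rceil$, so that
$R^1\pi_*\mathcal O_Y(L-F)=0$ by Theorem \ref{kv}. If $F\cap N(B)=\emptyset$,
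then $L|_F\geq0$, and the function $1$ on $F$ lifts to a section $u$ of
$\mathcal O_Y(L)$ over a neighborhood of $s$. Since $L^+$ is $g$-exceptional
and $X$ is normal, $u$ is a holomorphic function. It equals $1$ on the
compact connected set $\pi^{-1}(s)$, and it vanishes on $N(B)=\Supp L^-$.
Hence these two sets are disjoint.
\end{proof}

\section{The Rational Chain Connectedness Theorem}\label{sec5}

In this section, we prove \cite[Theorem 5.1]{fujino}. There $\Delta$ is an
$f$-big $\mathbb Q$-divisor with $K_X+\Delta\sim_{\mathbb Q,f}0$, which is a
special case of the assumptions below. The condition $\dim S>0$ is implicit
there, since $\pi^{-1}(s)$ is required to be a divisor.

\begin{thm}[{\cite[Theorem 5.1]{fujino}; see also \cite[Theorem 5.1]{hm}}]\label{main}
Let $f\colon X\to S$ be a projective morphism of normal complex varieties
with $f_*\mathcal O_X\simeq\mathcal O_S$ and $\dim S>0$. Let $\Delta\geq0$ be
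an $\mathbb R$-divisor such that $-(K_X+\Delta)$ is $\mathbb R$-Cartier and
$f$-nef, and suppose that $-K_X$ is $f$-big. Let $s\in S$, and let $X'\to X$
be a bimeromorphic morphism. Then, over a neighborhood of $s$, there exist a
resolution $g\colon Y\to X$, effective $\mathbb Q$-divisors $\Gamma$ and $E$
on $Y$, and an effective $\mathbb Q$-Cartier $\mathbb Q$-divisor $G$ on $S$
for which {\em (1)--(7)} below hold. Here $\pi:=f\circ g$, the set $F$ is the
union of the components of $\pi^{-1}(s)$ of discrepancy greater than $-1$ for
$(X,\Delta)$, and for $t\in[0,1]$ we put
\[
\Gamma_t:=(\Gamma-E+t\pi^*G)^+,\qquad E_t:=(\Gamma-E+t\pi^*G)^-,
\]
\[
V_t:=\overline{\Nklt(Y,\Gamma_t)\setminus\Nklt(Y,\Gamma)}.
\]
\begin{itemize}
\item[(1)] The morphism $\pi$ is projective, and $g$ factors through $X'$.
Both $\pi^{-1}(s)$ and $\Exc(g)$ are divisors, and their union with
$\Supp(g^{-1}_*\Delta+\Gamma+E+\pi^*G)$ is a simple normal crossing divisor.
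\item[(2)] The divisor $E$ is $g$-exceptional and shares no component with
$\Gamma$. We have $K_Y+\Gamma\sim_{\mathbb Q,\pi}E$, and thus
$K_Y+\Gamma_t\sim_{\mathbb Q,\pi}E_t$. Moreover, $\Gamma\geq A$ for a general
effective $\pi$-ample $\mathbb Q$-divisor $A$ with small coefficients.
\item[(3)] $\Nklt(Y,\Gamma)\subset g^{-1}\Nklt(X,\Delta)$. So $(Y,\Gamma)$ is
kawamata log terminal whenever $(X,\Delta)$ is.
\item[(4)] $V_1=F$.
\item[(5)] For some ordering $F_1,\dots,F_k$ of the components of $F$ and
some rational numbers $0=t_0<t_1<\dots<t_k\leq1$, the set $V_t$ is the union
of those $F_i$ with $t_i\leq t$.
\item[(6)] Every $F_i$ is rationally chain connected modulo
$F_i\cap\Nklt(Y,\Gamma_{t_{i-1}})$. Both $F$ and $\pi^{-1}(s)$ are rationally
chain connected modulo $\Nklt(Y,\Gamma)$, and so also modulo
$g^{-1}\Nklt(X,\Delta)$.
\item[(7)] $F_1$ is rationally connected when $(Y,\Gamma)$ is kawamata log
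terminal.
\end{itemize}
\end{thm}

\begin{proof}[Proof of Theorem \ref{main}]
The first two steps are the usual perturbation and tie-breaking. The third
applies Proposition \ref{criterion}.

\setcounter{step}{0}
\begin{step}
In this step, we construct $g$ and order the components of $F$.

Since $-K_X$ is $f$-big, there is an effective $\mathbb Q$-divisor $\Delta'$
such that $-(K_X+\Delta')$ is $f$-ample. By Hironaka's Chow lemma
\cite[Corollary 2]{hironaka} and resolution of singularities
\cite[Section 13]{bierstone-milman}, we can choose a resolution
$g\colon Y\to X$ that is a finite composite of blow-ups, factors through
$X'$, and has the following properties. We have
$\mathfrak m_s\mathcal O_Y=\mathcal O_Y(-Q)$ for a divisor $Q$, the locus
$\Exc(g)$ is a divisor, and there is a simple normal crossing divisor
$\Sigma$ containing $\Supp Q=\pi^{-1}(s)$, the strict transforms of $\Delta$
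and $\Delta'$, and the inverse images of the centers of the blow-ups. We may
assume that $\Sigma$ has finitely many components. Note that $-Q$ is
$\pi$-generated, hence $\pi$-nef.

The blow-ups provide an effective $\mathbb Q$-divisor $C$ supported on
$\Sigma$ such that $-C$ is $g$-ample. After scaling $C$ down,
$-g^*(K_X+\Delta')-C$ is $\pi$-ample. In particular, $\pi$ is projective.
Define divisors $B_0$ and $B_1$ supported on $\Sigma$ by
\[
K_Y+B_0=g^*(K_X+\Delta),\qquad K_Y+B_1=g^*(K_X+\Delta')+C+aQ,
\]
where the integer $a>0$ is so large that $\pi^{-1}(s)\subset N(B_1)$. Then
$g_*B_0$ and $g_*B_1$ are effective, $-(K_Y+B_0)$ is $\pi$-nef, and
$-(K_Y+B_1)$ is $\pi$-ample.

Take $0<\varepsilon\ll1$, and let $B$ be a $\mathbb Q$-divisor obtained from
$(1-\varepsilon)B_0+\varepsilon B_1$ by a sufficiently small general increase
of its coefficients along $\Sigma$. Then $g_*B\geq0$. The divisor
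$-(K_Y+B)$ is ample on $\pi^{-1}(s)$, hence $\pi$-ample after shrinking $S$.
Moreover,
\begin{equation}\label{nklt}
N(B)\subset N(B_0)\subset g^{-1}\Nklt(X,\Delta).
\end{equation}
By the choice of $a$, the sets $N(B)$ and $N(B_0)$ contain the same
components of $\pi^{-1}(s)$. The remaining components are exactly the
components $F_1,\dots,F_k$ of $F$. As the increase was general, the positive
rational numbers
\[
\lambda_i:=\frac{1-\mult_{F_i}B}{\mult_{F_i}Q}
\]
are distinct. We renumber so that $\lambda_1<\dots<\lambda_k$. Then
\begin{equation}\label{jump}
N(B+\lambda Q)=N(B)\cup\bigcup_{\lambda_i\leq\lambda}F_i
\qquad\text{for all }\lambda\geq0.
\end{equation}
\end{step}

\begin{step}
In this step, we define $\Gamma$, $E$, and $G$, and we verify (1)--(5).

For a large and divisible integer $d$, let $A$ be $1/d$ times a general
member of a finite-dimensional basepoint-free subsystem of $|-d(K_Y+B)|$.
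Let $l$ be a positive integer with $l\geq\lambda_i$ for all $i$, and let
$h_1,\dots,h_{2l}$ be general linear combinations of generators of
$\mathfrak m_s$. Then $\pi^*\ddiv h_j=Q+R_j$, where $R_j$ is a general member
of a basepoint-free system. By Bertini's theorem, $\Sigma+dA+\sum_jR_j$ is a
reduced simple normal crossing divisor. We set
\[
\Gamma:=B^++A,\qquad E:=B^-,\qquad
G:=\frac12\sum_{j=1}^{2l}\ddiv h_j,\qquad t_i:=\frac{\lambda_i}{l}.
\]
Then (1) and (2) hold. Since
\[
\Gamma-E+t\pi^*G=B+tlQ+A+\frac t2\sum_{j=1}^{2l}R_j,
\]
we have $\Nklt(Y,\Gamma_t)=N(B+tlQ)$ for $t\in[0,1]$. So (3) follows from
\eqref{nklt}, while (4) and (5) follow from \eqref{jump}.
\end{step}

\begin{step}
In this step, we prove (6) and (7).

The coefficient of $F_i$ in $B+\lambda_iQ$ is one, and $-(K_Y+B+\lambda_iQ)$
is $\pi$-ample. Hence the prime divisor $F_i$ and the $\mathbb Q$-divisor
$B^{(i)}:=B+\lambda_iQ-F_i$ satisfy the conditions of Setting \ref{setting}.
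By \eqref{jump},
\[
N(B^{(i)})=N(B)\cup F_1\cup\dots\cup F_{i-1}=\Nklt(Y,\Gamma_{t_{i-1}}).
\]
Thus Proposition \ref{criterion} (i) gives (7) and the first assertion of
(6). By Proposition \ref{criterion} (ii), $F_i$ meets $N(B^{(i)})$ unless
$i=1$ and $N(B)\cap\pi^{-1}(s)=\emptyset$.

If $N(B)$ meets $\pi^{-1}(s)$, then induction on $i$ shows that every point
of $F_i$ is joined in $F$ to a point of $N(B)$. All other points of
$\pi^{-1}(s)$ already lie in $N(B)$. If $N(B)$ does not meet $\pi^{-1}(s)$,
then $F=\pi^{-1}(s)$, the component $F_1$ is rationally chain connected, and
the same induction joins every point of $F$ to $F_1$. So $F$ is rationally
chain connected. As $N(B)=\Nklt(Y,\Gamma)$, this proves (6) in both
cases.\qedhere
\end{step}
\end{proof}

\section{Proofs of the Results in the Introduction}\label{sec6}

It remains to deduce Theorem \ref{thm1.1} and Corollary \ref{cor1.2}.

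\begin{proof}[Proof of Theorem \ref{thm1.1}]
Since $X$ is normal, $g$ has connected fibers. We may therefore pass to the
Stein factorization of $f$ and assume that $S$ is a normal variety with
$f_*\mathcal O_X\simeq\mathcal O_S$. If $S$ is a point, we replace $X$,
$\Delta$, $Y$, and $S$ by their products with $\mathbb C$. This changes
neither the hypotheses nor the fibers, so we may assume that $\dim S>0$.

Let $s\in S$. Theorem \ref{main}, applied with $X'=Y$, gives a resolution
$\widetilde Y\to Y$ over a neighborhood of $s$ such that the fiber of
$\widetilde Y$ over $s$ is rationally chain connected modulo the inverse
image of $\Nklt(X,\Delta)$. This fiber maps onto $(f\circ g)^{-1}(s)$, and
the image of a rational curve is a rational curve or a point. The theorem
follows.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor1.2}]
Let $f$ be the identity of $X$. Then $-(K_X+\Delta)$ is $f$-nef. The zero
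divisor is $f$-ample, and $-K_X$ is locally linearly equivalent to an
effective divisor, so $-K_X$ is $f$-big. Since $\Nklt(X,\Delta)=\emptyset$,
the assertion follows from Theorem \ref{thm1.1}.
\end{proof}

\end{document}
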